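\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title{Association schemes on Delsarte--Goethals codes\\ and quasi-unbiased Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feng, Ge and Hu constructed a $9$-class association scheme on the first quaternary Delsarte--Goethals code. In this paper we prove that such a scheme is carried by every extremal family of quasi-unbiased Hadamard matrices with a Kerdock partition, and that quasi-unbiasedness is necessary. The scheme is a fusion of a $17$-class scheme, which comes from an $8$-class scheme on the shortened code. We then determine all Delsarte--Goethals codes on which Lee weight and rank define a scheme. We also disprove the conjecture that complete weights define a $22$-class scheme, and show that the $9$-class scheme has no counterpart on an elementary abelian group.
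\end{abstract}

\section{Introduction}

The $\Z_4$-linear description of the Kerdock and Delsarte--Goethals codes \cite{HKCSS} has led to several families of association schemes. Bonnecaze and Duursma \cite{BD} obtained schemes from the quaternary Kerdock code. Abdukhalikov, Bannai and Suda \cite{ABS} related such schemes to maximal sets of real mutually unbiased bases, and LeCompte, Martin and Owens \cite{LMO} showed that unbiasedness alone accounts for them.

The Kerdock code is the bottom of the chain $\D_0\subset\D_1\subset\dots\subset\D_{(m-1)/2}$ of Delsarte--Goethals codes of length $q=2^m$, $m$ odd. Feng, Ge and Hu \cite{FGH} treated $\D_1$. Evaluating exponential sums over Galois rings, they proved that Lee weight and membership in $\D_0$ define a $9$-class scheme, with a $7$-class fusion. They also recorded the conjecture that complete weights define a $22$-class scheme on $\D_1$, and asked whether their schemes have counterparts on elementary abelian $2$-groups. We know of no later work on these problems.

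Our main result strengthens their theorem in two ways. First, it needs no ring, field or group. It holds for any $N^2/4$ Hadamard matrices of order $N$ which are pairwise quasi-unbiased in the sense of Nozaki and Suda \cite{NS}, give a code of minimum distance at least $N/2-\sqrt N$, and split into $N/2$ mutually unbiased families of size $N/2$. Secondly, it yields more: an $8$-class scheme on the shortened code, and a $17$-class fission of the $9$-class scheme. Quasi-unbiased families with one fixed parameter were studied in \cite{NS,AHS}; here two parameters occur together. The proof counts orthogonal projections, following Delsarte's proof that a design of strength $t$ and degree $d$ carries a scheme when $t\ge2d-2$ \cite{Del}. That theorem does not apply here, since $t=7$ and $d=6$.

We then find the limits of the construction. Lee weight and rank define a scheme on $\D_r$ exactly when $r\in\{0,1,(m-1)/2\}$, and for the other $r$ no subdivision of the subcode $\D_{r-1}$ repairs this. The $22$-class conjecture fails for every odd $m\ge3$; indeed, a scheme refining the complete weights has at least $\lfloor\sqrt q\rfloor$ classes. For even $m$ the same bound holds already for Lee weights. Finally, the $9$-class scheme never has an elementary abelian counterpart, and the $7$-class scheme has one only for $m=3$.

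The paper is arranged as follows. Section~\ref{sec:prel} collects the background on schemes and codes. The schemes are constructed in Section~\ref{sec:main}. Section~\ref{sec:higher} deals with the codes $\D_r$, and Section~\ref{sec:questions} with the questions of \cite{FGH}. The eigenmatrices are given in Appendix A.

\section{Preliminaries}\label{sec:prel}

\subsection{Association schemes}
We use the terminology of \cite{BCN}. The schemes we construct are symmetric. In our nonexistence results for quaternary codes, schemes need not be symmetric, commutative or translation invariant. The adjacency algebra of a $d$-class scheme has dimension $d+1$ and is closed under entrywise products. A \emph{projection} is a real symmetric idempotent matrix. Two projections are orthogonal if and only if their product has trace $0$.

\begin{lemma}\label{lem:count}
Let $R_0,\dots,R_d$ be symmetric relations partitioning $X\times X$, with $R_0$ the diagonal. If the span of their adjacency matrices contains $d+1$ nonzero pairwise orthogonal projections, then they form a $d$-class scheme with these projections as primitive idempotents.
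\end{lemma}
\begin{proof}
The projections are linearly independent. So they form a basis of the span, which is therefore closed under multiplication.
\end{proof}

Let $G$ be a finite abelian group. A space of even functions on $G$ which contains $1$ and $1_{\{0\}}$ and is closed under pointwise product and convolution is spanned by the indicators of the \emph{classes} of a translation scheme. Its Fourier transform is the corresponding space for the dual scheme on $\widehat G$. A subgroup generated by classes is a union of classes, and its annihilator is a union of dual classes; see \cite[Section 2.10]{BCN}.

\subsection{Hadamard codes}
Binary words of length $N$ are written as vectors in $\{\pm1\}^N$, and $s=\sqrt N$. A \emph{Hadamard code} consists of the rows of a Hadamard matrix of order $N$ and their negatives. Hadamard codes $H,H'$ are \emph{quasi-unbiased} if $|\ip xy|$, for $x\in H$ and $y\in H'$, takes only one nonzero value $\sigma=\sigma(H,H')$. In particular $\sigma(H,H)=N$. Parseval's identity gives $\sigma\ge s$, with equality exactly when no inner product is $0$. In that case the codes are \emph{unbiased}.

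For $J\subseteq\{1,\dots,N\}$ put $x_J=\prod_{i\in J}x_i$. Then $\sum_{|J|=j}x_Jy_J=K_j(\ip xy)$, where the Krawtchouk polynomials satisfy $K_0=1$, $K_1=t$ and $tK_j=(j+1)K_{j+1}+(N-j+1)K_{j-1}$. Thus
\[
K_2(t)=\tfrac12(t^2-N),\qquad K_3(t)=\tfrac16\bigl(t^3-(3N-2)t\bigr).
\]
A code $C$ has \emph{strength} $k$ if $\sum_{x\in C}x_J=0$ whenever $1\le|J|\le k$.

\subsection{Quaternary codes}\label{sec:quat}
Let $m\ge3$ and $q=2^m$. Let $\mathrm T$ and $\tr$ be the trace maps of the Galois ring $GR(4,m)$ and of $\F_q$. Write $\tilde x$ for the Teichm\"uller lift of $x\in\F_q$, and $\bar a$ for the reduction of $a\in GR(4,m)$ modulo $2$. For $0\le r\le(m-1)/2$, the code $\D_r$ consists of the words
\[
c(x)=u+\mathrm T(a\tilde x)+2\tr\Bigl(\sum_{j=1}^rb_jx^{1+2^j}\Bigr),\qquad x\in\F_q,
\]
with $u\in\Z_4$, $a\in GR(4,m)$ and $b_j\in\F_q$. The subcode of words $u+2\tr(\lambda x)$ is denoted by $\M$. The group $V_r=\D_r/\M$ is $\F_q^{r+1}$, with coordinates $(\bar a,b_1,\dots,b_r)$. We put $N=2q$ and
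\[
\xi(c)=\sum_{x}i^{c(x)},\qquad S(c)=\xi(c)+\overline{\xi(c)}=N-2w_L(c),
\]
where $w_L$ is the Lee weight. A scheme on $\D_r$ is \emph{Lee compatible} if the Lee distance is constant on each of its relations.

Now let $m=2n-1$ be odd, so that $s=2^n$. The following facts are in \cite{HKCSS} and \cite[Chapter 15]{MS}. Write $c=\alpha+2\beta$ with $\alpha,\beta$ Boolean. The Gray image of $c$ is the function $\beta(x)+\tau\alpha(x)$ on $\F_q\times\F_2$, viewed as a vector in $\{\pm1\}^N$. The images of $c$ and $c'$ have inner product $S(c-c')$. The Gray map takes $\D_{n-1}$ onto the Reed--Muller code $RM(2,2n)$, and the cosets of $\M$ onto the cosets of $RM(1,2n)$. The latter are Hadamard codes, and they correspond to the alternating forms on $\F_q\times\F_2$.

If two such forms differ by a form of rank $2\rho$, then the two Hadamard codes are quasi-unbiased with $\sigma=N/2^\rho$. Since $\sigma$ is determined by Lee distances, $\rho$ depends only on the difference $g\in V_{n-1}$ of the two cosets. We call $\rho(g)$ the \emph{rank} of $g$, and of the words in $g$. We have
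\begin{equation}\label{eq:rank}
n-r\le\rho(g)\le n\qquad\text{for }0\ne g\in V_r.
\end{equation}
The Gray image of the Kerdock code $\D_0$ has strength $5$.

\section{Schemes related to quasi-unbiased Hadamard codes}\label{sec:main}

Throughout this section $N>4$ is any order of a Hadamard matrix, and $q=N/2$. We begin with a linear programming bound.

\begin{lemma}\label{lem:LP}
Let $C$ be the union of $f$ Hadamard codes. Suppose that $\ip xy=0$ or $s\le|\ip xy|\le2s$ whenever $x,y$ lie in different ones. Then $f\le q^2$. If $f=q^2$, then these inner products lie in $\{0,\pm s,\pm2s\}$ and $C$ has strength $7$.
\end{lemma}
\begin{proof}
The recurrence for $K_j$ gives
\begin{align*}
\Phi(t)&:=t^2(t^2-N)(t^2-4N)\\
&=720K_6+240(N-4)K_4+2(N-4)(19N-34)K_2+4N(N-1)(N-4).
\end{align*}
All four coefficients are positive, and $\Phi(\ip xy)\le0$ for $y\ne\pm x$. Also $\sum_{x,y\in C}K_j(\ip xy)=\sum_{|J|=j}(\sum_xx_J)^2$. Hence
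\[
4N(N-1)(N-4)|C|^2\le\sum_{x,y\in C}\Phi(\ip xy)\le2|C|N^4(N-1)(N-4),
\]
that is, $2Nf=|C|\le N^3/2$. Equality forces $\Phi(\ip xy)=0$ for $y\neq\pm x$, and $\sum_xx_J=0$ for $|J|=2,4,6$. For odd $|J|$ the sum vanishes because $C=-C$.
\end{proof}

We call $C$ \emph{extremal} if $f=q^2$. For pairwise quasi-unbiased Hadamard codes, the hypothesis of the lemma says only that the minimum distance is at least $N/2-\sqrt N$. A \emph{Kerdock partition} of an extremal code divides its Hadamard codes into $q$ \emph{parts}, each consisting of $q$ mutually unbiased codes. With $t=\ip xy$, we put
\begin{equation}\label{eq:rel}
(x,y)\in\begin{cases}
\R_0,\ \R_9,&\text{if }t=N,\ -N\text{ respectively};\\
\R_1,\ \R_8,&\text{if }t=2s,\ -2s;\\
\R_2,\ \R_7,&\text{if }t=s,\ -s\text{ and $x,y$ lie in the same part};\\
\R_3,\ \R_6,&\text{if }t=s,\ -s\text{ and $x,y$ lie in different parts};\\
\R_4,&\text{if $t=0$ and $x,y$ lie in the same Hadamard code};\\
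\R_5,&\text{if $t=0$ and $x,y$ lie in different Hadamard codes}.
\end{cases}
\end{equation}
Merging $\R_2$ with $\R_3$ and $\R_6$ with $\R_7$ gives the \emph{merged relations}. These are defined even if there is no Kerdock partition.

\begin{theorem}\label{thm:7}
Let $C$ be an extremal code whose Hadamard codes are pairwise quasi-unbiased. Then the merged relations form a $7$-class association scheme $\mathfrak A$ on $C$.
\end{theorem}

\begin{theorem}\label{thm:9}
Let $C$ be an extremal code with a Kerdock partition. The relations \eqref{eq:rel} form an association scheme if and only if the Hadamard codes of $C$ are pairwise quasi-unbiased. This scheme $\mathfrak B$ has $9$ classes, and its second eigenmatrix is given in Appendix A.
\end{theorem}

We shall deduce both from a finer statement about the shortened code $X=\{x\in C\mid x_1=1\}$.

\begin{theorem}\label{thm:main}
Let $C$ be an extremal code whose Hadamard codes are pairwise quasi-unbiased.
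\begin{enumerate}[(a)]
\item The merged relations restrict to a $6$-class association scheme on $X$.
\item If $C$ has a Kerdock partition, then $\R_0,\dots,\R_8$ restrict to an $8$-class association scheme on $X$, with second eigenmatrix given in Appendix A.
\end{enumerate}
Splitting the relations on $C$ according to the sign $x_1y_1$ gives a scheme with $13$ classes in case (a) and $17$ classes in case (b).
\end{theorem}
\begin{proof}
We prove (b) first. The Hadamard codes cut $X$ into $q^2$ \emph{blocks} of size $N$. For $x,y\in X$ put $z=t-1$, and let $\sigma$ be the parameter of their Hadamard codes. Let $\eta$ and $\kappa$ be the indicators of lying in the same block and in the same part. Put
\[
\gamma=\tfrac16(\sigma^2-3N+2),\qquad p_2=\tfrac12(z^2-N+1),\qquad p_3=\tfrac16\bigl(z^3-(3N-5)z\bigr).
\]
Here $\sigma=N$ if $\eta=1$, $\sigma=s$ if $t=\pm s$, and $\sigma=2s$ otherwise. So all these quantities are constant on each $\R_i$.

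For $0\le j\le3$ let $L_j$ be the projection onto the span of the functions $x_J$ with $|J|=j$ and $1\notin J$. Since $C$ has strength $7$, all these functions are pairwise orthogonal on $X$. Hence $L_0,\dots,L_3$ are pairwise orthogonal. Let $\Pi$ and $\Lambda$ be the operators of averaging over blocks and over parts. Let $\Theta$ be the projection onto the span of the functions which equal some $x_i$, $i\ge2$, on one part and vanish elsewhere. These functions are pairwise orthogonal, because a Hadamard matrix has orthogonal columns. The entries of the seven matrices, multiplied by $|X|=q^2N$, are
\[
\begin{array}{ccccccc}
L_0&L_1&L_2&L_3&\Pi&\Lambda&\Theta\\ \hline
1&z&p_2&p_3&q^2\eta&q\kappa&q\kappa z
\end{array}
\]
and their images satisfy $L_0\le\Lambda\le\Pi$ and $L_1\le\Theta$.

Fix $x$ and let $y$ run through a block. The vectors of the block are an orthogonal basis with sum $(N,0,\dots,0)$, so $t$ and $t^2$ have averages $1$ and $N$. Quasi-unbiasedness gives $t^3=\sigma^2t$, so $t^3$ and $t^4$ have averages $\sigma^2$ and $\sigma^2N$. Expanding in $z$, we obtain the block averages
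\begin{equation}\label{eq:avg}
\begin{array}{c|ccccc}
\text{function}&z&p_2&p_3&zp_2&zp_3\\ \hline
\text{average}&0&0&\gamma&3\gamma&(N-4)\gamma.
\end{array}
\end{equation}
Thus $L_1\Pi=L_2\Pi=\Theta\Pi=0$, and $\Gamma:=L_3\Pi$ has entries $\gamma/|X|$. The key point is that this matrix is symmetric. Therefore $L_3$ and $\Pi$ commute, and $\Gamma$ is the projection onto the intersection of their images.

The sum of $\gamma$ over the blocks in the part of $x$ is
\[
\tfrac16(N-1)(N-2)-\tfrac13(q-1)(N-1)=0.
\]
By \eqref{eq:avg}, the products $L_3\Lambda$, $L_2\Theta$ and $L_3\Theta$ have trace $0$, so they vanish. It follows that
\begin{gather*}
E_0=L_0,\qquad E_1=\Lambda-L_0,\qquad E_2=\Gamma,\qquad E_3=\Pi-\Lambda-\Gamma,\\
E_4=L_1,\qquad E_5=\Theta-L_1,\qquad E_6=L_2,\qquad E_7=L_3-\Gamma,\qquad E_8=I-\sum_{j=0}^7E_j
\end{gather*}
are pairwise orthogonal projections. Their traces, listed in Appendix A, are positive. Their entries are constant on each of $\R_0,\dots,\R_8$, so Lemma~\ref{lem:count} proves (b).

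For (a), use $E_0,E_2,E_4,E_6,E_7,E_1+E_3$ and $E_5+E_8$. These seven projections are defined, and are pairwise orthogonal, without reference to $\Lambda$ and $\Theta$. Their entries are constant on the seven merged relations.

Finally, identify $C$ with $X\times\{\pm1\}$ by $x\mapsto(x_1x,x_1)$. The split relations are then those of the direct product of the scheme on $X$ with the scheme on two points.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:7} and \ref{thm:9}]
Suppose the Hadamard codes are pairwise quasi-unbiased. For a matrix $E$ on $X$, define matrices on $C$ by $E^+(x,y)=\frac12E(x_1x,y_1y)$ and $E^-(x,y)=x_1y_1E^+(x,y)$. Then
\[
\begin{array}{lll}
F_0=E_0^+,&F_1=E_1^+,&F_2=(E_0+E_4)^-,\\
F_3=(E_1+E_5)^-,&F_4=(E_4+E_6)^+,&F_5=(E_5+E_7+E_8)^+,\\
F_6=(E_2+E_6+E_7)^-,&F_7=(E_3+E_8)^-,&F_8=E_2^+,\qquad F_9=E_3^+
\end{array}
\]
are nonzero pairwise orthogonal projections. On $X$ we have $1+z=t$, $z+p_2=K_2(t)$ and $p_2+p_3=K_3(t)$. Since $K_2$ is even and $K_3$ is odd, the entries of $|C|F_j$ are those displayed in Appendix A. They are constant on each $\R_i$, so Lemma~\ref{lem:count} gives $\mathfrak B$. Using $F_1+F_9$ and $F_3+F_7$ in place of their summands gives $\mathfrak A$, with no need for a Kerdock partition.

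Conversely, suppose that \eqref{eq:rel} is a scheme. Let $H$ be a Hadamard code of $C$ outside the part of $x$, and let $2n_j(x,H)$ be the number of $y\in H$ with $|\ip xy|=js$. Then $n_0+n_1+n_2=N=n_1+4n_2$, so $n_0=3n_2$. Being in the same Hadamard code is the relation $\R_0\cup\R_4\cup\R_9$. Hence, for any $y\in H$, the number $2n_2(x,H)$ is a sum of intersection numbers, and depends only on the relation containing $(x,y)$.

Assume that $0<n_2(x,H)<N/4$ for one pair $(x,H)$. Then all five inner products occur between $x$ and $H$, so $n_2$ has the same value for all pairs. The average of $\ip xy^4$ over $y\in C$ is $3N^2-2N$, since $C$ has strength $7$. The average over the part of $x$ is $(N^3+(q-1)N^2)/q$, which is the same number. The average over each remaining Hadamard code is $N(N+12n_2)$. Therefore $6n_2=N-1$, which is impossible as $N$ is even.

So $n_2(x,H)$ is always $0$ or $N/4$. In the matrix $(\ip xy/s)$ between two Hadamard codes in different parts, the parity is thus constant along every row, and by symmetry along every column. Hence it is constant, and the two codes are quasi-unbiased.
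\end{proof}

\begin{corollary}\label{cor:DG}
Let $m\ge3$ be odd. The conclusions of Theorems~\ref{thm:7}--\ref{thm:main} hold for the Gray image of $\D_1$, with the cosets of $\D_0$ as parts.
\end{corollary}
\begin{proof}
By \eqref{eq:rank}, the $q^2$ cosets of $\M$ in $\D_1$ are pairwise quasi-unbiased with $\sigma\in\{s,2s\}$. Those inside one coset of $\D_0$ are unbiased.
\end{proof}

Here $\mathfrak A$ and $\mathfrak B$ are the schemes of \cite{FGH}. The same argument applies to the codes of \cite{HKS}, in which $x^3$ is replaced by $x^{1+2^k}$ with $\gcd(k,m)=1$. Theorem~\ref{thm:7} also covers every set of $q^2$ alternating forms on $\F_2^{m+1}$ whose differences have matrix rank at least $m-1$.

\section{The higher Delsarte--Goethals codes}\label{sec:higher}

In this section $m=2n-1\ge3$. Let $\mathcal P_r$ be the partition of $\D_r\times\D_r$ by the Lee weight and the rank of the difference. Thus $\mathcal P_1$ is $\mathfrak A$, and $\mathfrak B$ arises from it by subdividing only inside $\D_0$.

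\begin{theorem}\label{thm:higher}
Let $0\le r\le n-1$.
\begin{enumerate}[(a)]
\item Every Lee compatible scheme on $\D_r$ refines $\mathcal P_r$, which has $3r+4$ nondiagonal classes.
\item $\mathcal P_r$ is an association scheme if and only if $r\in\{0,1,n-1\}$.
\item If $2\le r\le n-2$, then every Lee compatible scheme on $\D_r$ separates two pairs whose differences lie outside $\D_{r-1}$ and have the same Lee weight and rank.
\end{enumerate}
\end{theorem}

\subsection{The scheme generated by the Lee weight}
Let $\A$ be the smallest space of functions on $\D_r$ which contains $1$, $1_{\{0\}}$ and $S$ and is closed under pointwise product and convolution. It defines a translation scheme. For $f\in\A$, the matrix $(f(c-c'))$ lies in the adjacency algebra of every Lee compatible scheme.

\begin{lemma}\label{lem:rho}
The functions $1_\M$ and $\rho$ belong to $\A$.
\end{lemma}
\begin{proof}
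Parseval's identity and quasi-unbiasedness give
\begin{equation}\label{eq:four}
\sum_{k\in\M}S(g+k)^4=2N^44^{-\rho(g)}.
\end{equation}
Let $Y=\{g:|S(g)|=s\}$, the set of words of rank $n$. Its stabilizer $\{g:g+Y=Y\}$ is a level set of $1_Y*1_Y\in\A$, and it contains $\M$. Let $g$ be in the stabilizer. Then $|S(g+k)|=s=|S(k)|$ for all $k\in\D_0\setminus\M$. Since $\D_0$ has strength $5$, the sum $\sum_{k\in\D_0}S(g+k)^4$ does not depend on $g$. So \eqref{eq:four} has the same value at $g$ as at $0$, and $g\in\M$. Thus $1_\M\in\A$, and \eqref{eq:four} shows that $\rho\in\A$.
\end{proof}

\subsection{Weights in the dual scheme}
Put $V=V_{n-1}$ and $V_{-1}=0$, and let $\gb nk$ be the Gaussian binomial coefficient with base $4$. It is odd for $0\le k\le n$. By Section~\ref{sec:quat}, the level sets of $\rho$ form a translation scheme on $V$ isomorphic to the scheme of alternating forms on $\F_2^{2n}$. That scheme is metric and self-dual \cite{DG}. So the dual scheme on $\widehat V$, written additively, is the scheme of a distance-regular graph with the same parameters. We call the distance $w(y)$ from $0$ the \emph{weight} of $y\in\widehat V$.

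By \cite[Section 9.5]{BCN}, there are $\gb nj\prod_{i=0}^{j-1}(q-4^i)$ elements of weight $j$, and $p_{ij}^{i+j}=4^{ij}\gb{i+j}j$. The eigenvalues $Q_k(\rho(g))=\sum_{w(y)=k}y(g)$ satisfy
\begin{equation}\label{eq:DG}
\sum_{k=0}^j\gb{n-k}{n-j}Q_k(i)=\gb{n-i}jq^j;
\end{equation}
see \cite[(29)]{DG} or \cite[Section 3]{Sch}. The first eigenspace is spanned by the functions $A\mapsto(-1)^{A(e,e')}$ of an alternating form $A$, where $e,e'$ are independent vectors. Taking $e=(1,0)$ and $e'=(0,1)$ in $\F_q\times\F_2$ shows that the character $(-1)^{\tr(\bar a)}$ of $V$ has weight $1$.

The following lemma is due to Delsarte and Goethals \cite{DG}.

\begin{lemma}\label{lem:minwt}
For $1\le k\le n$, the annihilator $V_{k-2}^\perp$ has minimum nonzero weight $k$, and contains exactly $(q-1)\gb nk$ elements of that weight.
\end{lemma}
\begin{proof}
Let $A_l$ count its elements of weight $l$. Average \eqref{eq:DG}, with $i=\rho(g)$, over $g\in V_{k-2}$. For $j\ge k-1$ only $g=0$ contributes on the right, by \eqref{eq:rank}. So $\sum_{l\le j}\gb{n-l}{n-j}A_l=\gb njq^{j-k+1}$. Now take $j=k-1$ and $j=k$.
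\end{proof}

The characters of $V_r$ form the group $U=\widehat V/V_r^\perp$. For $v\in U$, let $\nu_k(v)$ be the number of elements of weight $k$ in the coset $v$, and let $w(v)$ be its least weight. Then
\begin{equation}\label{eq:nu}
\nu_k(v)=\frac1{|V_r|}\sum_{g\in V_r}Q_k(\rho(g))\,v(g).
\end{equation}
By Lemma~\ref{lem:minwt}, each of $0,1,\dots,r+1$ is the weight of a coset. Let $\Delta$ be the set of cosets of weight $1$, and let $Z=V_{r-1}^\perp/V_r^\perp$, a subgroup of order $q$.

\begin{lemma}\label{lem:nonconst}
Let $2\le r\le n-2$.
\begin{enumerate}[(a)]
\item $\nu_r(v+z)$ is not constant as $v$ runs over $\Delta$ and $z$ over $Z\setminus\{0\}$.
\item $\nu_r$ is not constant on the cosets of weight $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j\in\{1,2\}$. Count the pairs $(y,y')$ with $w(y)=j$, $0\ne y'\in V_{r+j-2}^\perp$ and $w(y+y')=r$. Necessarily $w(y')=r+j$, so their number is
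\[
(q-1)\gb n{r+j}4^{jr}\gb{r+j}j=(q-1)\,4^{jr}\gb nj\gb{n-j}r .
\]
For $j=1$, this shows that the average in (a) is $4^r\gb{n-1}r/(q-1)$. For $j=2$, every $y$ of weight $2$ lies in a coset of weight $2$. The average of $\nu_r(y+V_r^\perp)$ over these $y$ is $4^{2r}\gb{n-2}r/(q-4)$, plus $1$ if $r=2$.

For odd $e\ge3$, Zsigmondy's theorem \cite{Zs} gives a prime modulo which $2$, and hence $4$, has order $e$. Take $e=m$ and $e=m-2$. The two primes divide $q-1$ and $q-4$ respectively. They divide no $4^i-1$ with $1\le i\le n-1$, as $m-2>n-1$. So neither average is an integer.
\end{proof}

\subsection{Proof of Theorem \ref{thm:higher}}
The first claim of (a) is Lemma~\ref{lem:rho}. The functions $\nu_0,\dots,\nu_{r+1}$ are linearly independent, so by \eqref{eq:nu} all $r+2$ ranks $0,n-r,\dots,n$ occur on $V_r$. On a coset of $\M$ the function $S$ takes two values if the rank is $n$, and three otherwise. This gives $3r+5$ classes, including the diagonal.

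Next, $\mathcal P_1$ is a scheme by Corollary~\ref{cor:DG}, and $\mathcal P_0$ is its restriction to $\D_0$. By Dickson's theorem \cite[Chapter 15]{MS}, weight and rank classify the orbits of $AGL(2n,2)$ on $RM(2,2n)$, so $\mathcal P_{n-1}$ is a scheme. It remains to prove (c), which implies the rest of (b).

Suppose (c) fails. The $\M$-invariant functions in $\A$ form a space $\Sc$ which defines a translation scheme on $V_r$. By assumption they depend only on $\rho$ outside $V_{r-1}$. Hence
\begin{equation}\label{eq:dim}
\dim\bigl(\Sc|_{V_r\setminus V_{r-1}}\bigr)\le r+1.
\end{equation}
By Lemma~\ref{lem:rho} and \eqref{eq:nu}, every $\nu_k$, and therefore $w$, is constant on the dual classes in $U$.

Form a graph on the dual classes, joining two distinct classes when they meet a common coset of $Z$. A function is supported on $V_{r-1}$ if and only if its Fourier transform is $Z$-invariant. So the kernel of the restriction in \eqref{eq:dim} corresponds to the functions which are constant on the components of the graph. Thus \eqref{eq:dim} says that \emph{every forest in the graph has at most $r+1$ edges}.

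\smallskip\noindent\emph{Step 1: a forest with $r$ edges.}
Put $U_0=V_0^\perp/V_r^\perp$; it contains no coset of weight $1$. Let $e_0$ join $\{0\}$ to the class of a nonzero element of $Z$, which has weight at least $r+1$. Now let $2\le k\le r$. The group $V_{k-2}^\perp$ has an odd number of elements of weight $k$, and none lies in its subgroup $V_{r-1}^\perp$. So some nontrivial coset of $V_{r-1}^\perp$ in $V_{k-2}^\perp$ contains an odd number of them. This gives a coset of $Z$ in $U_0$ on which $w\ge k$ and $\sum\nu_k$ is odd. As $|Z|$ is even, $\nu_k$ is not constant there. We obtain an edge $e_k$ joining a class of weight $k$ to another class of weight at least $k$.

An endpoint of weight $k$ of $e_k$ lies on no $e_l$ with $l>k$. Hence $e_0,e_2,\dots,e_r$ form a forest with $r$ edges. All their endpoints meet $U_0$, and none has weight $1$.

\smallskip\noindent\emph{Step 2: $\Delta$ is a single class, and its component contains a class meeting $U_0$.}
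For $v\in\Delta$ and $0\ne z\in Z$ we have $w(v+z)\ge r\ge2$. So every class of weight $1$ has a neighbour of larger weight. Two such classes would extend the forest to $r+2$ edges. Hence $\Delta$ is one class. By Lemma~\ref{lem:nonconst}(a) it has two distinct neighbours. Adding these two edges to the forest must create a cycle through $\Delta$, and this cycle uses some $e_k$.

\smallskip\noindent\emph{Step 3: the only class of $\Sc$ inside $V_{r-1}$ is $\{0\}$.}
Let $W$ be the subgroup generated by the classes inside $V_{r-1}$. Then $W^\perp\subseteq U$ is a union of dual classes and contains $Z$. So $\Delta+W^\perp$ is a $Z$-invariant union of dual classes, and hence a union of components. By Step 2 it meets $U_0$. Since $\Delta$ does not, $W^\perp\not\subseteq U_0$, that is, $V_0\not\subseteq W$.

The coordinate permutation $x\mapsto\lambda x$, $\lambda\in\F_q^*$, fixes every function in $\A$. So $W$ is invariant under
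\[
\pi_\lambda:(\bar a,b_1,\dots,b_r)\mapsto(\lambda\bar a,\lambda^3b_1,\dots,\lambda^{1+2^r}b_r).
\]
The sum $\sum_{\lambda\ne0}\tr(\lambda^{-1})\lambda^e$ is $1$ if $e$ is congruent to a power of $2$ modulo $q-1$, and $0$ otherwise. Therefore $\sum_{\lambda\neq0}\tr(\lambda^{-1})\pi_\lambda$ maps $(\bar a,b_1,\dots,b_r)$ to $(\bar a,0,\dots,0)$. If some element of $W$ had $\bar a\ne0$, we would get $V_0\subseteq W$. Hence $\bar a=0$ on $W$, and the character $(-1)^{\tr(\bar a)}\in\Delta$ lies in $W^\perp$. As $\Delta$ is a single class, $\Delta\subseteq W^\perp$. But $\Delta$ generates $U$, so $W=0$.

\smallskip
By Step 3 and \eqref{eq:dim}, there are at most $r+2$ dual classes. Since $w$ takes at least $r+2$ values, the dual classes are its level sets. Then $\nu_r$ is constant on the cosets of weight $2$, contrary to Lemma~\ref{lem:nonconst}(b).\qed

\section{Complete weights and elementary abelian groups}\label{sec:questions}

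\subsection{Complete weights}
The \emph{complete weight} of a word records how often each element of $\Z_4$ occurs in it. It determines $\xi$. Put $\chi(x)=(-1)^{\tr(x)}$ and $\Kl(e)=\sum_{b\ne0}\chi(eb+1/b)$. Lachaud and Wolfmann \cite{LW} proved that the values of $\Kl$ on $\F_q^*$ are exactly the integers congruent to $-1$ modulo $4$ in $[-2\sqrt q,2\sqrt q]$. There are at least $\lfloor\sqrt q\rfloor$ of them. The connection between these sums and cosets of the Goethals code was found by Helleseth and Zinoviev \cite{HZ}; we derive the form we need directly.

\begin{theorem}\label{thm:cwe}
Let $m\ge3$.
\begin{enumerate}[(a)]
\item If $m$ is odd, the complete weights of differences do not define an association scheme on $\D_1$.
\item Every scheme on $\D_1$ refining this partition has at least $\lfloor\sqrt q\rfloor$ classes.
\item If $m$ is even, every Lee compatible scheme on $\D_1$ has at least $\lfloor\sqrt q\rfloor$ classes.
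\end{enumerate}
\end{theorem}
\begin{proof}
For odd $m$, the words $2\tr(x)\in\M$ and $2\tr(x^3)\notin\M$ have the same complete weight. So (a) follows from Lemma~\ref{lem:rho}.

For $c\in\D_1$ write $b=b_1$. Then $c(x+y)-c(x)-c(y)+c(0)=2B(x,y)$, where
\[
B(x,y)=\tr\bigl(\bar a^2xy+b(x^2y+xy^2)\bigr).
\]
Let $k$ be the dimension of the radical $\Rad B$. Expanding the square gives
\[
|\xi(c)|^2=q\sum_{z\in\Rad B}i^{c(z)-c(0)}.
\]
The summand is a character of $\Rad B$, so $|\xi|^2\in\{0,q2^k\}$ and $|\xi|^4=q2^k|\xi|^2$.

For $e\in\F_q$ consider the character $\theta_e(c)=i^{c(0)-c(1)}\chi(eb)$ of $\D_1$. In the sum of $|\xi|^2\theta_e$ over a coset of $\M$, only $z=1$ survives. So this sum is $4q^2\chi(eb)$ if $1\in\Rad B$, and $0$ otherwise. Now $1\in\Rad B$ means that $\bar a^2=b+\sqrt b$, and then $B(x,y)=\tr(b(x^2+x)(y^2+y))$. For $b\ne0$ the radical of this form is $\{x\mid b(x^2+x)\in\{0,1\}\}$, so $2^k=3+\chi(1/b)$. For $b=0$ we have $k=m$. Therefore
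\begin{equation}\label{eq:kl}
\sum_{c}|\xi(c)|^4\theta_e(c)=4q^3\sum_{b\in\F_q}2^k\chi(eb)=4q^3\bigl(q-3+\Kl(e)\bigr)\qquad(e\ne0).
\end{equation}
The sum for $e=0$ is larger than all of these. So the matrix $(|\xi(c-c')|^4)$ has at least $\lfloor\sqrt q\rfloor+1$ distinct eigenvalues. An element of the adjacency algebra of a $d$-class scheme has at most $d+1$, and (b) follows.

A Gaussian integer of norm $2^{m+k}$ is a unit times $(1+i)^{m+k}$. Hence $\xi^4=(-1)^{m+k}|\xi|^4$, and the average of $S(c+u)^4$ over $u\in\Z_4$ is $2(3+(-1)^{m+k})|\xi(c)|^4$. For even $m$ we obtain, as in \eqref{eq:kl},
\[
\sum_cS(c)^4\theta_e(c)=8q^3\sum_{b\in\F_q}2^k\bigl(3+(-1)^k\bigr)\chi(eb)=8q^3\bigl(4q-10+6\Kl(e)\bigr)\qquad(e\ne0).
\]
The same eigenvalue count proves (c).
\end{proof}

For odd $m$ the corresponding weight $2^k(3-(-1)^k)$ equals $8$ for both $k=1$ and $k=2$, so the Kloosterman sums cancel. This is the cancellation observed in \cite[Appendix C]{FGH}.

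\subsection{Elementary abelian groups}
The next proof extends the parity argument behind Nyberg's bound for vectorial bent functions \cite{Ny}. Related dimension bounds for spaces of alternating forms are due to Gow \cite{Gow}.

\begin{theorem}\label{thm:elem}
Let $m=2n-1\ge3$ and $N=2^{m+1}$. No translation scheme on an elementary abelian $2$-group has the parameters of $\mathfrak B$. One with the parameters of $\mathfrak A$ exists if and only if $m=3$.
\end{theorem}
\begin{proof}
For $m=3$ the linear code $RM(2,4)$ realizes $\mathfrak A$. Now let $G$ be an elementary abelian group realizing $\mathfrak A$ or $\mathfrak B$. The column $t$ of the second eigenmatrix, viewed as a function on $G$, is a sum of $\pm1$-valued characters. So its sum over any coset of a subgroup of order $2s=2^{n+1}$ is divisible by $2s$. All values of $t$ other than $\pm s$ are multiples of $2s$. Hence the indicator $\varphi$ of $\{|t|=s\}$ has even weight on each such coset. Thus $\varphi$ is a Boolean function of degree at most $n$.

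The intersection numbers show that $\R_0\cup\R_4\cup\R_9$ gives a subgroup $G_0$ of order $2N$, and that $\varphi$ is $G_0$-invariant. Regard $\varphi$ as a function on $G/G_0\cong\F_2^{2m}$. In the case of $\mathfrak B$, a Kerdock part gives an $m$-dimensional subspace on which $\varphi$ has odd weight $q-1$. Then $\deg\varphi\ge m>n$, a contradiction.

In the case of $\mathfrak A$, the weight $h$ of $\varphi$ is the number of Hadamard codes unbiased to a given one. The equation $\Gamma L_0=0$ reads
\[
(N-1)(N-2)-2(N-1)h+(N+2)(q^2-1-h)=0.
\]
So $h=(q-1)(q+4)/3$, which is not divisible by $8$. By Ax's theorem \cite{Ax}, the weight of a Boolean function of degree at most $n$ in $2m$ variables is divisible by $2^{\lceil2m/n\rceil-1}$. For $m\ge5$ we have $2m/n>3$, a contradiction.
\end{proof}

\section{Conclusion}
The $9$-class scheme on $\D_1$ is a consequence of extremality and quasi-unbiasedness, and it is a fusion of a $17$-class scheme. Apart from the full second order Reed--Muller code, the construction by Lee weight and rank stops at $\D_1$.

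Several problems remain open. All extremal quasi-unbiased families known to us come from quadratic forms. We do not know whether there are others, or whether a Kerdock partition by itself forces quasi-unbiasedness. For fixed $r\ge2$, we expect the least number of classes of a Lee compatible scheme on $\D_r$ to tend to infinity with $m$; Theorem~\ref{thm:higher} does not prove this. Finally, Theorem~\ref{thm:elem} does not cover the quotient schemes of \cite{FGH}.

\section*{Appendix A}
Let $\delta=\pm1$ if $y=\pm x$, and $\delta=0$ otherwise. The relations have the following invariants.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
&\R_0,\R_9&\R_1,\R_8&\R_2,\R_7&\R_3,\R_6&\R_4&\R_5\\ \hline
t&\pm N&\pm2s&\pm s&\pm s&0&0\\
\eta&1&0&0&0&1&0\\
\kappa&1&0&1&0&1&0\\
6\gamma&(N-1)(N-2)&N+2&2-2N&2-2N&(N-1)(N-2)&N+2
\end{array}
\]
The $(i,j)$ entry of the second eigenmatrix $Q$ is the value on $\R_i$ of $|X|E_j$ for the $8$-class scheme, and of $|C|F_j$ for $\mathfrak B$. The first eigenmatrices are $|X|Q^{-1}$ and $|C|Q^{-1}$ respectively.
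{\small
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l||l}
j&|X|E_j&\text{trace of }E_j&|C|F_j\\ \hline
0&1&1&1\\
1&q\kappa-1&(N-2)/2&q\kappa-1\\
2&\gamma&(N-1)(N-2)/6&t\\
3&q^2\eta-q\kappa-\gamma&(N^2-4)/12&(q\kappa-1)t\\
4&z&N-1&K_2(t)\\
5&(q\kappa-1)z&(N-1)(N-2)/2&q^2N\delta^2-q^2\eta-K_2(t)\\
6&p_2&(N-1)(N-2)/2&K_3(t)\\
7&p_3-\gamma&(N-1)(N-2)(N-4)/6&q^2N\delta-q\kappa t-K_3(t)\\
8&q^2N\delta-q^2\eta-q\kappa z-p_2-p_3+\gamma&(N-1)(N^2-4)/12&\gamma\\
9&&&q^2\eta-q\kappa-\gamma
\end{array}
\]}
The last column is the matrix $Q$ of \cite[Appendix A]{FGH}, in the same order.

\end{document}
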